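\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[all]{xy}

\newcommand{\PP}{{\mathbb P}^3}
\newcommand{\calc}{{\mathcal C}}
\newcommand{\calf}{{\mathcal F}}
\newcommand{\calh}{{\mathcal H}}
\newcommand{\cali}{{\mathcal I}}
\newcommand{\calm}{{\mathcal M}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\calr}{{\mathcal R}}
\newcommand{\cals}{{\mathcal S}}
\newcommand{\calt}{{\mathcal T}}
\newcommand{\calz}{{\mathcal Z}}
\newcommand{\inext}{{\mathcal E}{\it xt}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sing}{Sing}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Two series of moduli components: a short proof]{Two series of moduli components of rank 2 sheaves on $\mathbb P^3$: a short proof}
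\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jardim, Markushevich and Tikhomirov found two infinite series of irreducible components of the moduli schemes $\calm(n)$ of semistable rank 2 sheaves on $\PP$ with Chern classes $(0,n,0)$. The general sheaf is singular at finitely many points in the first series, and along a complete intersection curve in the second. We give a short proof of their theorem. Both series are handled by one exact sequence, which expresses that the double dual follows every first order deformation of the sheaf. We also show that each series contributes a number of components growing at least linearly in $n$.
\end{abstract}

\maketitle

\section{Introduction}

We write $\calm(c_1;c_2;c_3)$ for the moduli scheme of Gieseker semistable rank 2 sheaves on the complex projective space $\PP$ with the indicated Chern classes, and abbreviate $\calm(0;n;0)$ to $\calm(n)$. The stable reflexive sheaves form an open subscheme $\calr(c_1;c_2;c_3)$. The \emph{instanton bundles} of charge $n$, which are the stable bundles $[F]\in\calm(n)$ with $h^1(F(-2))=0$, form an open subscheme $\cali(n)$.

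By work of Tikhomirov \cite{T1,T2} and of Jardim and Verbitsky \cite{JV}, $\cali(n)$ is irreducible and smooth of dimension $8n-3$. Ein \cite{Ein} proved that the number of components of $\calm(n)$ containing stable bundles is unbounded, and components containing no bundle occur as early as $n=2$, see \cite[Chapter 7]{LeP}. To describe components of the latter kind, attach to a torsion free sheaf $E$ the quotient $Q_E=E^{\vee\vee}/E$. When $Q_E$ is nonzero and of pure dimension $i$, one says that $E$ has \emph{$i$-dimensional singularities}. The main result of Jardim, Markushevich and Tikhomirov in \cite[Theorems 7, 9, 17 and 19]{JMT} has three parts:
\begin{itemize}
\item[(i)] every nonsingular component $\calf$ of $\calr(0;n;2l)$ of dimension $8n-3$ gives a component of $\calm(n)$ of dimension $8n-3+4l$, whose general sheaf has $[E^{\vee\vee}]\in\calf$ and $Q_E$ of length $l$;
\item[(ii)] every $c\ge0$ and every pair $1\le d_1\le d_2$ other than $(1,1)$, $(1,2)$ give a generically smooth component of $\calm(c+d_1d_2)$ of explicit dimension, for whose general sheaf $E^{\vee\vee}$ is an instanton bundle of charge $c$ (trivial if $c=0$) and $Q_E$ is a line bundle on a smooth complete intersection of type $(d_1,d_2)$;
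\item[(iii)] the number of components of either kind is unbounded as $n$ grows.
\end{itemize}
Their proof determines $\Ext^2(E,E)$, by a separate analysis for each series, and then recovers the dimension of $\Ext^1(E,E)$ from a formula for $\chi(E,E)$. The parameter space in (ii) is built from relative Jacobians and Severi--Brauer varieties. The construction has since been extended to mixed singularities by Ivanov and Tikhomirov \cite{IT} and by Ivanov \cite{Iv}, and to other Chern classes by Almeida, Jardim and Tikhomirov \cite{AJT}. Recently Almeida, Bignami, Jardim and Ricolfi \cite{ABJR} used wall-crossing to identify all of $\calm(-1;1;c_3)$ with a relative Quot scheme.

We reprove (i) in Theorem \ref{points}, (ii) in Theorem \ref{curves}, and (iii) in Theorems \ref{zeta} and \ref{eta}. Only an upper bound for the tangent space is needed, and for both series it is read off from an exact sequence
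$$ \Hom(F,F)\to\Hom(E,Q_E)\to\Ext^1(E,E)\to\Ext^1(F,F),\qquad F=E^{\vee\vee}, $$
whose proof consists of one commutative square (Proposition \ref{key}). We never compute $\Ext^2(E,E)$, $\chi(E,E)$ or the sheaves $\inext^i(E,E)$, and effective divisors take the place of Jacobians. The statements come out slightly stronger: the component $\calf$ in (i) may have any dimension, and in (iii) we get linear lower bounds valid for all $n$. The further results of \cite[Sections 4--7]{JMT}, on how the components meet and on $\calm(2)$ and $\calm(3)$, are not discussed here.

The families of sheaves, and the plan of comparing their dimension with that of the tangent space, are taken from \cite{JMT}. For a finite quotient, Proposition \ref{key} is the familiar comparison between the tangent spaces of a Hilbert or Quot scheme and of a moduli space of sheaves, used for instance by Ricolfi \cite{Ri} for quotients of a fixed bundle. That comparison stops working for curves, because $\Ext^2(Q_E,F)\ne0$. Our observation is that the classes in this group which come from deformations of $E$ are sections of a single line bundle on the curve. The same line bundle appears inside the computations of \cite[Proposition 16]{JMT} and \cite[Section 3]{IT}, and in the hypotheses of \cite{Iv}.

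\section{First order deformations of elementary transforms}\label{tangent}

Points are closed, varieties are irreducible, $\calo=\calo_{\PP}$, and $\hom$, $\ext^i$ denote the dimensions of $\Hom$, $\Ext^i$. We use the following standard facts.
\begin{itemize}
\item[(A)] The tangent space to the moduli scheme at a stable sheaf $E$ is $\Ext^1(E,E)$, and $[E]$ is a smooth point if $\Ext^2(E,E)=0$ \cite[Corollary 4.5.2]{HL}.
\item[(B)] Every open subscheme $\cals$ of the stable locus is the base of a principal bundle $B\to\cals$ under a projective linear group, such that $B\to\cals$ is the classifying map of a flat family $(F_b)_{b\in B}$ \cite[Corollary 4.3.5]{HL}. If $\cals$ is a smooth variety, so is $B$. We write $e=\dim B-\dim\cals$.
\item[(C)] A rank 2 sheaf with $c_1=0$ has Hilbert polynomial $2\binom{t+3}{3}-c_2(t+2)+c_3/2$. If it is reflexive, then stability, $\mu$-stability and the absence of nonzero sections are equivalent \cite[Sections 2 and 3]{H}.
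\end{itemize}

Let $F$ be a rank 2 reflexive sheaf with $c_1(F)=0$. Let $Z\subset\PP$ be a finite reduced subscheme or a smooth projective curve, disjoint from the set $\sing(F)$ where $F$ is not locally free, and let $N$ be its normal bundle. An \emph{elementary transform} of $F$ along $Z$ is the kernel $E$ of an epimorphism onto a line bundle $Q$ on $Z$:
\begin{equation}\label{EFQ}
0\to E\to F\xrightarrow{\ \varphi\ }Q\to0.
\end{equation}
As $Z$ has codimension at least 2, we have $F=E^{\vee\vee}$ and $Q=Q_E$. So \emph{$E$ determines the sequence \eqref{EFQ} up to isomorphism}, and $E$ is $\mu$-stable whenever $F$ is. If $Z$ is a curve, then $\det(F|_Z)$ is trivial, which gives
\begin{equation}\label{kernel}
\ker(F|_Z\to Q)\simeq Q^{-1}.
\end{equation}

\begin{proposition}\label{key}
In the situation \eqref{EFQ}, suppose that $Z$ is finite, or that $Z$ is a curve and $H^0(\det N\otimes Q^{-2})=0$. Then there is an exact sequence
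$$ 0\to\Hom(E,E)\to\Hom(F,F)\to\Hom(E,Q)\to\Ext^1(E,E)\to\Ext^1(F,F). $$
In particular, if $E$ is stable, then
\begin{equation}\label{bound}
\ext^1(E,E)\le\hom(E,Q)+\ext^1(F,F)-\hom(F,F)+1.
\end{equation}
\end{proposition}

\begin{proof}
Since $F$ is locally free near $Z$, the sheaves $\inext^i(Q,F)$ vanish for $i<\operatorname{codim}Z$. Hence $\Hom(Q,F)=\Ext^1(Q,F)=0$ and $\Ext^2(Q,F)=H^0(\inext^2(Q,F))$. Applying $\Hom(-,F)$ to \eqref{EFQ}, we get $\Hom(E,F)=\Hom(F,F)$ and the exact top row of the diagram
$$ \xymatrix{
0\ar[r] & \Ext^1(F,F)\ar[r] & \Ext^1(E,F)\ar[r]^-{\delta}\ar[d]_{\varphi_*} & H^0(\inext^2(Q,F))\ar[d]^{u}\\
 & & \Ext^1(E,Q)\ar[r] & H^0(\inext^2(Q,Q)).
} $$
The vertical maps are induced by $\varphi$. The horizontal maps of the square are connecting homomorphisms followed by the natural map $\Ext^2\to H^0(\inext^2)$, so the square commutes.

The map $u$ is injective. If $Z$ is finite, its source is zero. If $Z$ is a curve, the Koszul complex gives an isomorphism $\inext^2(Q,G)\simeq\det N\otimes Q^{-1}\otimes G|_Z$, functorial in the coherent sheaf $G$. By \eqref{kernel}, $\ker u=H^0(\det N\otimes Q^{-2})=0$.

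It follows that $\ker\varphi_*\subset\ker\delta=\Ext^1(F,F)$. It remains to apply $\Hom(E,-)$ to \eqref{EFQ}, which yields the exact sequence
\[ 0\to\Hom(E,E)\to\Hom(E,F)\to\Hom(E,Q)\to\Ext^1(E,E)\to\ker\varphi_*. \qedhere \]
\end{proof}

The next lemma turns a bound on tangent spaces into a component.

\begin{lemma}\label{criterion}
Let $T$ be a smooth variety, $f:T\to\calm(n)$ a morphism into the stable locus, and $D$ an integer. Suppose that all fibres of $f$ have dimension at most $\dim T-D$, and that $\ext^1(E,E)\le D$ for all $[E]\in f(T)$. Then $f(T)$ is a smooth irreducible open subscheme of $\calm(n)$ of dimension $D$. In particular, its closure is an irreducible component.
\end{lemma}

\begin{proof}
The closure $X$ of $f(T)$ is irreducible, and for every $[E]\in f(T)$ we have
$$ D\le\dim X\le\dim_{[E]}\calm(n)\le\ext^1(E,E)\le D. $$
So $f$ maps into a $D$-dimensional connected component of the smooth locus of $\calm(n)$. A morphism of smooth varieties whose nonempty fibres all have the least possible dimension is flat \cite[Theorem 23.1]{Mat}, hence open.
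\end{proof}

In both applications $T$ will carry a tautological epimorphism between two $T$-flat sheaves on $T\times\PP$. Its kernel is then flat over $T$ and commutes with restriction to fibres, and $f$ will be the classifying map of this kernel.

\section{The series with 0-dimensional singularities}

Fix $l\ge1$ and a smooth irreducible open subscheme $\cals\subset\calr(0;n;2l)$. By (C), an elementary transform of a sheaf $[F]\in\cals$ along $l$ distinct points defines a stable point of $\calm(n)$. Let $\calt(\cals)$ be the set of all points obtained in this way.

\begin{theorem}\label{points}
The set $\calt(\cals)$ is a smooth irreducible open subscheme of $\calm(n)$ of dimension $\dim\cals+4l$. Consequently, for every generically smooth irreducible component $\calf$ of $\calr(0;n;2l)$, there is an irreducible component of $\calm(n)$ of dimension $\dim\calf+4l$ whose general point $[E]$ has $[E^{\vee\vee}]\in\calf$ and $Q_E$ of length $l$.
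\end{theorem}

\begin{proof}
At a point $q\in Z$ the stalk of $E$ is isomorphic to $\calo_{\PP,q}\oplus\mathfrak m_q$, which is minimally generated by four elements. Thus $\hom(E,Q)=4l$, and \eqref{bound} gives $\ext^1(E,E)\le\dim\cals+4l$.

Take $B\to\cals$ as in (B). Over the open set $\{(b,q)\mid q\notin\sing(F_b)\}$ of $B\times\PP$ the family is locally free. Let $P$ be the $\mathbb P^1$-bundle of its rank one quotients there. Then $P\to B$ is smooth with irreducible fibres of dimension 4. Let $T$ be the open subset of the $l$-fold fibre product $P\times_B\dots\times_BP$ on which the $l$ points of $\PP$ are distinct. It is a smooth variety of dimension $\dim\cals+e+4l$, and taking kernels defines $f:T\to\calm(n)$ with image $\calt(\cals)$. Since $E$ determines \eqref{EFQ} and $\Aut(F)=\mathbb C^*$, a point of $f^{-1}([E])$ is given by a point $b$ over $[E^{\vee\vee}]$ and an ordering of $Z$. So the fibres have dimension $e$, and Lemma \ref{criterion} applies.

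For the last assertion, take for $\cals$ the intersection of $\calf$ with the smooth locus of $\calr(0;n;2l)$.
\end{proof}

\subsection{An Ein type bound}

To count components we need one smooth point of $\calr(0;n;2l)$ for many values of $l$. We use the Serre correspondence \cite[Theorem 4.1]{H} in the following form. Let $Y\subset\PP$ be a smooth, possibly disconnected, curve of degree $n+1$. A section of $\omega_Y(2)$ with finitely many zeros defines an extension
\begin{equation}\label{serre}
0\to\calo(-1)\to F\to I_Y(1)\to0,
\end{equation}
where $F$ is reflexive with Chern classes $(0,n,\deg\omega_Y(2))$, and is locally free if the section has no zeros. The sheaves below are classical: for $l=0$ they are the 't~Hooft bundles, and for small $n$ they occur in \cite{Chang}.

\begin{lemma}\label{examples}
For $n\ge1$ and $0\le2l\le n$ there is a sheaf $[F]\in\calr(0;n;2l)$ of the form \eqref{serre} with $\Ext^2(F,F)=0$. For $l=0$ it is an instanton bundle.
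\end{lemma}

\begin{proof}
Let $Y$ be a disjoint union of $l$ smooth conics and $n+1-2l$ lines. The degree of $\omega_Y(2)$ is 2 on each conic and 0 on each line, so \eqref{serre} exists and $c_3(F)=2l$. Being disconnected, $Y$ lies in no plane. Hence $h^0(F)=0$ and $F$ is stable. Also $h^1(F(-2))\le h^1(I_Y(-1))=h^0(\calo_Y(-1))=0$, which gives the last assertion.

Applying $\Hom(-,F)$ to \eqref{serre} and to $0\to I_Y(1)\to\calo(1)\to\calo_Y(1)\to0$, we get
$$ \ext^2(F,F)\le h^2(F(1))+h^2(F(-1))+\ext^3(\calo_Y(1),F). $$
The first two terms vanish, as $h^2(F(t))\le h^2(I_Y(t+1))=h^1(\calo_Y(t+1))=0$ for $t\ge-1$. By Serre duality and \eqref{serre}, the third equals
$$ \hom(F,\calo_Y(-3))\le h^0(\calo_Y(-2))+h^0(N_{Y/\PP}(-4)). $$
This is zero, because on each component of $Y$ the normal bundle is the restriction of $\calo(1)\oplus\calo(1)$ or of $\calo(1)\oplus\calo(2)$.
\end{proof}

\begin{theorem}\label{zeta}
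The scheme $\calm(n)$ has at least $\lfloor n/2\rfloor$ irreducible components whose general sheaf has 0-dimensional singularities.
\end{theorem}

\begin{proof}
By Lemma \ref{examples} and (A), $\calr(0;n;2l)$ has a smooth point for each $1\le l\le n/2$. The components given by Theorem \ref{points} are distinguished by the length of $Q_E$ at a general point.
\end{proof}

\section{The series with 1-dimensional singularities}

Fix $c\ge0$ and $1\le d_1\le d_2$ with $(d_1,d_2)\ne(1,1),(1,2)$. A smooth complete intersection $C\subset\PP$ of type $(d_1,d_2)$ is connected, and its degree, genus and normal bundle are
$$ d=d_1d_2,\qquad g=1+\tfrac12d(d_1+d_2-4)\ge1,\qquad N=\calo_C(d_1)\oplus\calo_C(d_2). $$
These curves form a smooth irreducible open subscheme $\calh$ of the Hilbert scheme. Indeed, the map sending a pair of equations to its curve has differential $H^0(\calo(d_1)\oplus\calo(d_2))\to H^0(N)$, which is onto the Zariski tangent space by the Koszul resolution of $\calo_C$. The same resolution gives
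$$ \dim\calh=h^0(N)=\begin{cases}
2\binom{d_1+3}{3}-4 & \text{if } d_1=d_2,\\[2pt]
\binom{d_1+3}{3}+\binom{d_2+3}{3}-\binom{d_2-d_1+3}{3}-2 & \text{if } d_1<d_2.
\end{cases} $$

For $c\ge1$, take $B$ and $e$ as in (B) with $\cals=\cali(c)$, which is a smooth variety of dimension $8c-3$ \cite{T1,T2,JV}. For $c=0$, the only instanton bundle is by convention $\calo^{\oplus2}$, and we let $B$ be a point and $e=0$. For an instanton bundle $F$ of charge $c$ put $a=\hom(F,F)$, so that $a=1$ if $c\ge1$ and $a=4$ if $c=0$. In both cases
\begin{equation}\label{8c-3}
\dim B-e-a+1=\ext^1(F,F)-a+1=8c-3.
\end{equation}

Call a quadruple $(F,C,L,\varphi)$ \emph{admissible} if $F$ is an instanton bundle of charge $c$, $C\in\calh$, $L$ is a line bundle on $C$ with
\begin{equation}\label{admissible}
h^0(L)=h^1(L)=0,\qquad h^1(F\otimes L(2))=0,\qquad L^{2}\not\simeq\omega_C,
\end{equation}
and $\varphi:F\to Q:=L(2)$ is an epimorphism. Then $\deg L=g-1$, $\chi(Q(t))=d(t+2)$, and $h^1(L(t))=0$ for all $t\ge0$. In particular $h^0(Q)=2d$. Recall also that $F^\vee\simeq F$.

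\begin{lemma}\label{exist}
Admissible quadruples exist. For each of them, $E=\ker\varphi$ is stable, defines a point of $\calm(c+d)$, and satisfies $h^1(E(-2))=h^2(E(-2))=0$.
\end{lemma}

\begin{proof}
As in \cite[Lemma 13]{JMT}, we get existence from a 't~Hooft bundle. Take an instanton bundle $F$ of the form \eqref{serre}, given by Lemma \ref{examples} if $c\ge1$ and by the Koszul resolution of a line $Y$ if $c=0$. Choose $C\in\calh$ disjoint from $Y$. Since $g\ge1$, some $L\in\operatorname{Pic}^{g-1}(C)$ avoids both the theta divisor and the finitely many square roots of $\omega_C$. Tensoring \eqref{serre} with $L(1)$ gives
$$ 0\to L\to F\otimes L(1)\to L(2)\to0, $$
so $h^1(F\otimes L(1))=0$. By Castelnuovo--Mumford regularity, $F\otimes L(2)$ is globally generated and has $h^1=0$. A general section of this rank 2 bundle on $C$ vanishes nowhere, and so defines an epimorphism $F\to L(2)$.

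Now take any admissible quadruple. The Chern classes of $E$ follow from (C). As $L$ has no cohomology, $H^i(E(-2))=H^i(F(-2))$. This vanishes for $i=1$, and by Serre duality for $i=2$. For $c\ge1$, $E$ is $\mu$-stable because $F$ is.

For $c=0$, let $A\subset E\subset\calo^{\oplus2}$ have rank one. It can destabilize $E$ only if $c_1(A)=0$, in which case $A\subset\calo\cdot v$ for a constant vector $v\ne0$. We have $\varphi(v)\ne0$, since otherwise $Q$ would be generated by one section, whereas $\deg Q>0$. Hence $A\subset I_C\cdot v$, and for $t\gg0$
\[ \chi(E(t))-2\chi(A(t))\ge2(dt+1-g)-d(t+2)>0. \qedhere \]
\end{proof}

Set
$$ D=8c-3+\dim\calh+(g-1+4d)=8c-3+\dim\calh+\tfrac12d_1d_2(d_1+d_2+4). $$

\begin{theorem}\label{curves}
Taking kernels identifies the isomorphism classes of admissible quadruples with the points of a smooth irreducible open subscheme $\calc(d_1,d_2,c)$ of $\calm(c+d_1d_2)$ of dimension $D$. Every $[E]\in\calc(d_1,d_2,c)$ has 1-dimensional singularities and satisfies $\ext^1(E,E)=D$ and $h^1(E(-2))=h^2(E(-2))=0$. The closure of $\calc(d_1,d_2,c)$ is an irreducible component of $\calm(c+d_1d_2)$.
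\end{theorem}

\begin{proof}
We know that $E$ determines its quadruple up to isomorphism. In view of Lemma \ref{exist}, it remains to check the hypotheses of Lemma \ref{criterion}.

\emph{The tangent space.} Restricting \eqref{EFQ} to $C$, and using \eqref{kernel} together with ${\mathcal T}\!{\it or}_1(Q,\calo_C)=Q\otimes N^\vee$, we get
$$ 0\to Q\otimes N^\vee\to E|_C\to Q^{-1}\to0. $$
Since $\deg Q^2=2g-2+4d$, it follows that
$$ \hom(E,Q)\le h^0(N)+h^0(Q^2)=\dim\calh+g-1+4d. $$
By adjunction $\det N\otimes Q^{-2}=\omega_C\otimes L^{-2}$. This is a nontrivial line bundle of degree 0, so it has no nonzero sections and Proposition \ref{key} applies. From \eqref{bound} and \eqref{8c-3} we get $\ext^1(E,E)\le D$.

\emph{The parameter space.} Put $k=\deg Q=g-1+2d$, and let $\calz^k$ be the $k$-fold fibre product of the universal curve over $\calh$. It is a smooth variety of dimension $\dim\calh+k$. To a point $(b,C,p_1,\dots,p_k)$ of $B\times\calz^k$ attach
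$$ F=F_b,\qquad Q=\calo_C(p_1+\dots+p_k),\qquad L=Q(-2). $$
These sheaves form flat families. Every triple $(F,C,L)$ satisfying \eqref{admissible} occurs among them, because $h^0(L(2))>0$. The conditions \eqref{admissible}, the last of which reads $h^0(\omega_C\otimes L^{-2})=0$, define an open subset of $B\times\calz^k$. Over it, by cohomology and base change, the spaces $\Hom(F,Q)=H^0(F^\vee\otimes Q)$ form a vector bundle of rank $2\chi(Q)=4d$. Let $T$ be the open subset of its total space consisting of epimorphisms. It is nonempty by Lemma \ref{exist}, so it is a smooth variety, and
$$ \dim T=\dim B+\dim\calh+k+4d. $$
Taking kernels defines $f:T\to\calm(c+d)$, whose image consists exactly of the kernels of the admissible quadruples.

\emph{The fibres.} On $f^{-1}([E])$ the curve $C$ and the isomorphism classes of $F$ and $Q$ are fixed. So $b$ varies in a set of dimension $e$, and $(p_1,\dots,p_k)$ is an ordering of a divisor in $|Q|\simeq\mathbb P^{2d-1}$. Once these are chosen, $\varphi$ lies in a single orbit of the $a$-dimensional group $\Aut(F)$, since $\Aut(Q)$ consists of scalars. By \eqref{8c-3}, the fibre therefore has dimension at most
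\[ e+(2d-1)+a=\dim T-D. \qedhere \]
\end{proof}

\begin{remark}
In \cite[Theorem 17]{JMT} the result is phrased using a variety $W(d_1,d_2,c)$, which parametrizes the classes of admissible quadruples with $(F,C,L)$ in a certain dense open set. Its classifying morphism is asserted to be an open embedding. This follows at once from Theorem \ref{curves}: the morphism is injective and dominates the smooth variety $\calc(d_1,d_2,c)$, so it is birational, and Zariski's Main Theorem applies.
\end{remark}

\begin{remark}
The results of \cite{T1,T2,JV} serve only to let $F$ range over all of $\cali(c)$. Without them, one can take for $\cals$ a smooth irreducible neighbourhood in $\cali(c)$ of the bundle of Lemma \ref{examples}, which has dimension $8c-3$ by Riemann--Roch. The proof then gives the same component. So neither the existence of the components nor the count below depends on those results.
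\end{remark}

\begin{theorem}\label{eta}
The scheme $\calm(n)$ has at least $n-2$ irreducible components whose general sheaf has 1-dimensional singularities.
\end{theorem}

\begin{proof}
The irreducible open sets $\calc(1,d,n-d)$, for $3\le d\le n$, are pairwise disjoint, since $d$ is the degree of the support of $Q_E$. Their closures are therefore distinct components.
\end{proof}

\end{document}
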